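\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scD}{\mathscr D}
\newcommand{\bD}{\mathbf D}
\newcommand{\bk}{\mathbf k}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\QZ}{\mathbb Q_\ell/\mathbb Z_\ell}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\WH}[1]{\widehat{#1}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\oG}{\overline{\mathcal G}}

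\title{The higher arithmetic Chern character and its denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeda's higher arithmetic Chern character is shown to lie over the higher Chern character and to be an isomorphism. It is extended to regular projective schemes over number rings, with arbitrary bad fibres. Over a number ring, a number field, $\R$ or $\C$, it comes in every positive degree from an isomorphism with coefficients in $\Z[1/(2\cdot n!)]$, where $n$ is the Krull dimension. For number rings and for number fields this bound is optimal, and the optimal bound for compatibility with pull-back maps is also found.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The arithmetic Chern character of Gillet and Soul\'e \cite{GS} identifies the rational arithmetic $K_0$-group of an arithmetic variety with the sum of its rational arithmetic Chow groups. Higher versions of these groups were constructed by Takeda \cite{Ta1} and by Burgos and Feliu \cite{BF}. For a smooth projective variety $X$ over an arithmetic field, Takeda \cite{Ta2} connected them by a map
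\begin{equation}
\WH{\ch}_r:\WH K_r(X)_\Q\longrightarrow\bigoplus_p\WH{CH}^p(X,r)_\Q ,\qquad r\geq1, \label{map}
\end{equation}
and proved that it respects pull-backs and the action of $\WH K_0(X)$. He left open whether the underlying map on $K_r(X)_\Q$ is the higher Chern character, and he did not prove that \eqref{map} is bijective.

We first settle both points, over every arithmetic field, and extend \eqref{map} to regular schemes which are flat and projective over a number ring (Thm.\ref{rational}).

Our main aim is to find out which denominators \eqref{map} needs. For a subring $\Lambda\subset\Q$, call an isomorphism
$$
\WH K_r(X)\otimes\Lambda\overset{\sim}{\longrightarrow}\bigoplus_p\WH{CH}^p(X,r)\otimes\Lambda
$$
a {\it $\Lambda$-lift} if its rationalization is \eqref{map}. We prove in Thm.\ref{integral} that, for all $X$ of Krull dimension at most $n$ and all $r\geq1$, lifts exist over the following rings.
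$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{base}&\text{a lift for each }X&\text{lifts compatible with pull-backs}\\ \hline
\text{number ring}&\Z[1/(2\cdot n!)]&\Z[1/(2\cdot n!)]\\
\text{number field}&\Z[1/(2\cdot n!)]&\Z[1/(2\cdot(n+1)!)]\\
\R\text{ or }\C&\Z[1/(2\cdot n!)]&\Z[1/(2\cdot n!)]
\end{array}
$$
For every $n$, none of the inverted primes can be omitted from any entry of the first two rows (Thm.\ref{sharp}). The last prime has an arithmetic origin. Over a number ring, an odd prime $\ell=n$ can be needed only if $r$ is even and $X$ has a fibre of multiplicity divisible by $\ell$. Over a number field, an odd prime $\ell=n+1$ obstructs functoriality but not existence. We do not claim that the third row is optimal, nor that the table holds over other arithmetic fields.

Let us relate this to earlier work. Holmstrom and Scholbach \cite{HS} defined Arakelov motivic cohomology, which has a rational Chern character isomorphism, and Scholbach \cite{Sch} compared its $K$-theoretic version with higher arithmetic $K$-theory for smooth schemes. We use their spectra. What Thm.\ref{rational} adds is the comparison with the groups of Burgos and Feliu and with Takeda's map. For algebraic $K$-theory over a field, Levine's comparison with higher Chow groups \cite{Le1} inverts $(n+r-1)!$, which grows with $r$. Kahn split the $K$-theory of semi-local rings with finite coefficients by mapping cohomology to $K$-theory \cite{Ka1}, and we go in the same direction. The combination of Adams operations with cohomological dimension goes back to Soul\'e \cite{So2}, and the weight argument of Lem.\ref{low} is of the kind used in \cite{CTR,Ka2}. Our examples start from Godeaux--Serre varieties, as do those of Atiyah and Hirzebruch \cite{AH}.

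The paper is arranged as follows. In \S2 we represent the arithmetic groups by motivic spectra, and in \S3 we identify Takeda's map. In \S4 we study higher Chow groups with finite coefficients in the highest and lowest degrees. The lifts are constructed in \S5, and \S6 contains the examples.

\vskip 1pc
\noindent{\bf Notations and conventions.}
A {\it number ring} is a ring $\mathcal O_F[1/N]$ with $F$ a number field. Number fields carry all their complex embeddings. The base $A$ is an arithmetic field or a number ring, and $F$ is its fraction field. An {\it arithmetic variety} $X$ is a connected regular scheme, flat and projective over $A$. We put
$$
d=\dim X_F,\qquad S=\Spec\mathcal O(X).
$$
Then $S$ is an arithmetic variety finite over $A$, and $X\to S$ has geometrically connected generic fibre. We always assume $r\geq1$. Unlike in \cite{Ta2}, cycles have integer coefficients.

Chain complexes are regarded as spectra. The fibre of a chain map $f$ is the simple complex $s(f)$, with $\partial(a,b)=(\partial a,f(a)-\partial b)$.

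\section{Arithmetic groups and motivic spectra}

\subsection{Cohomology of arithmetic varieties}
For a motivic spectrum $Z$ over $A$, put $Z(p)=\Sigma^{2p,p}Z$. Let $H$ be the motivic cohomology spectrum \cite{Sp}, and $\bk$ the effective cover of $\KGL$. The slice filtration of $\KGL$ consists of the $\bk(q)$, and $\bk/\bk(1)=H$ \cite{Ba}. Since $H$ is also the zero slice of the sphere \cite[Thm.B.4]{BH}, we have $[\bk,H]=[H,H]=\Z$, and similarly after inverting primes. The Chern character is an isomorphism of ring spectra
$$
\ch:\KGL_\Q\overset{\sim}{\longrightarrow}\bigoplus_qH(q)_\Q,
$$
and the Adams operation $\psi^g$ of $\KGL[1/g]$ acts on the $q$-th summand as $g^q$ \cite{Ri}. Hence it also acts on the $q$-th slice as $g^q$.

For an arithmetic variety $f:X\to\Spec A$ with virtual tangent bundle $T_f$, let $Z(X)$ be the spectrum of maps from the Thom spectrum of $T_f$ to $f^!Z$. If $f$ is smooth, this is the usual $Z$-cohomology of $X$. We use the following facts.
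\begin{itemize}
\item Morphisms of arithmetic varieties induce pull-backs, naturally in $Z$. For $\bk$-modules, a morphism $X\to Y$ of relative dimension $e$ also induces a push-forward $Z(q)(X)\to Z(q-e)(Y)$, and the projection formula holds \cite[\S4]{DJK}.
\item $\KGL(X)=K(X)$, by absolute purity \cite[Thm.13.6.3]{CD}.
\item $\pi_iH(p)(X)=CH^p(X,i)$. This follows from \cite{Sp} and the localization theorem \cite{Le2}, applied to $X\subset\P^m_A$. Over a number ring the cycle complex is sheafified over the base, as in \cite{Le2}.
\item The connectivity of $\bk(q)(X)$ tends to infinity with $q$ \cite{Ba}.
\end{itemize}

Let $\bD$ be the ring spectrum over $F$ which represents real Deligne cohomology \cite[\S3]{HS}. We have $H\wedge\bD\simeq\bD$, and the unit map $\KGL\to\KGL\wedge\bD\simeq\bigoplus\bD(p)$ induces Beilinson's regulator \cite[\S5]{Sch}. With $\eta:\Spec F\to\Spec A$, set
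$$
\WH Z=\fib\bigl(Z\to\eta_*(\eta^*Z\wedge\bD)\bigr).
$$
This functor is exact and preserves module structures. Since $\bD$ is rational, $\WH Z=Z$ when $Z_\Q=0$, and $\WH Z(X)\to Z(X)$ is an equivalence modulo every prime.

\subsection{Complexes of cubes and of cycles}
Presheaves are taken on smooth quasi-projective $F$-schemes. For a presheaf of complexes $P$, let $P^\square(U)$ be the total complex of $P(U\times\square^*)$ modulo degenerate elements, with differential $\delta+(-1)^m\partial$ on $P(U\times\square^m)$. If $P$ is homotopy invariant, then $P\to P^\square$ is a quasi-isomorphism.

Let $D^p$ be the complex of forms $\widetilde{\scD}_{\P}^{2p-*}(-,p)$ of \cite[\S3.2, \S5.1]{Ta2}, and $D=\bigoplus D^p$. The complex $D^p$ is a model for the connective cover of the presheaf $\bD(p)$. The complex $\widetilde{\scD}_{\A,\P}$ of \cite{Ta2} is identified with $D^\square$ by the sign $(-1)^{jm}$ in Deligne degree $j$ on $\square^m$. This sign is trivial for $m=0$ and on Chern forms.

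Let $C$ be the rational complex of exact hermitian cubes, and $\bc:C\to D$ the higher Bott--Chern form of Burgos and Wang \cite{BW}. McCarthy's theorem \cite{Mc} identifies $C$ with $K_\Q$. We use a strictly functorial model for vector bundles, so that $C$ is a presheaf. This does not change Takeda's map: an equivalence between two models commutes with pull-backs up to coherent isometries, so the proof of \cite[Prop.8.2]{Ta2} applies to it in place of $f^*$.

Let $N^p(U)$ be the simple complex of the diagram
$$
Z^p(U,*)_0\longrightarrow\mathscr H^p(U,*)_0\longleftarrow\scD^{2p-*}_{\A,\mathscr Z^p}(U,p)_0
$$
of cycles, cohomology with supports and forms with supports \cite[\S6.3]{Ta2}. The second arrow is a quasi-isomorphism, so $N^p(U)$ computes higher Chow groups. Forgetting supports gives $\rho:N^p(U)\to D^{p,\square}(U)$, and the group of Burgos and Feliu is $H_r(s(\rho))$.

Let $L^p(U)\subset N^p(U\times\A^p)$ be formed in the same way from the cycles and supports which are quasi-finite over $U\times\square^*$. It is a presheaf of the form $P^\square$. By the duality theorem of Friedlander and Voevodsky and Suslin's comparison theorem \cite[Ch.4 and Ch.6]{VSF}, the inclusion is a quasi-isomorphism and $L^p\simeq H(p)$.

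\begin{defn}
For an arithmetic variety $X$, put
\begin{align*}
\WH K_r(X)&=\pi_r\fib\bigl(K(X)\to C(X_F)\overset{\bc}{\to}D(X_F)\bigr),\\
\WH{CH}^p(X,r)&=\pi_r\fib\bigl(H(p)(X)\to L^p(X_F)\overset{\rho}{\to}D^{p,\square}(X_F\times\A^p)\bigr).
\end{align*}
\end{defn}

The rationalization of the first group is the group in \cite[\S5.1]{Ta2}. If $A$ is a field, homotopy invariance identifies the second group with that of Burgos and Feliu. The pull-backs agree as well. Indeed, cycles in $L^p$ are in good position for every morphism, and the cycles in good position for finitely many given morphisms form a quasi-isomorphic subcomplex, by the moving lemma \cite[\S1.4]{KL}.

\subsection{Comparison of regulators}
The next lemma follows the method of Riou and Scholbach \cite{Ri,Sch}.

\begin{lem}\label{unique}
Two maps of presheaves of spectra from $K$ to $\bD(p)$, or from $H(p)$ to $\bD(p)$, are homotopic if they agree on $\pi_0$ for all Grassmannians.
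\end{lem}

{\it Proof}:
The target is rational and $H(p)_\Q$ is a retract of $K_\Q$, so it is enough to treat $K$. The target is also homotopy invariant and satisfies Nisnevich descent. The map $\mathbb S\oplus\tau_{\geq1}K\to K$ is a rational equivalence on stalks, and a map from the sphere $\mathbb S$ is determined by the image of $1\in K_0(F)$. It remains to consider $\tau_{\geq1}K$.

Put $B=\Omega^\infty\tau_{\geq1}K$. The counit $(\Sigma^\infty B)_\Q\to\tau_{\geq1}K_\Q$ has a section. Indeed, multiplication by $2$ on $B$ induces an endomorphism $\mu$ which acts as $2^j$ on the $j$-th summand of
$\widetilde H_*(B,\Q)=\bigoplus_{j\geq1}\operatorname{Sym}^j(\pi_*B\otimes\Q)$.
So the fibre of the map from $(\Sigma^\infty B)_\Q$ to the telescope of $\mu-2$ maps to $\tau_{\geq1}K_\Q$ by an equivalence.

Thus it suffices to compare the two maps on $B$, which is motivically equivalent to the infinite Grassmannian \cite{MV}. The restriction maps between the Deligne cohomology groups of the finite Grassmannians are surjective. Hence there is no $\lim^1$ term, and the claim follows.
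\qed

\vskip 1pc
On $\pi_0$, the maps $\bc$ and $\rho$ give the Chern character and the cycle class. By Lem.\ref{unique} they are homotopic to the unit maps. Choosing homotopies, we obtain natural isomorphisms
\begin{equation}
\WH K_r(X)\simeq\pi_r\WH{\KGL}(X),\qquad\WH{CH}^p(X,r)\simeq\pi_r\WH H(p)(X). \label{ident}
\end{equation}

\begin{defn}\label{defch}
Let $\WH{\ch}_r=\bigoplus_p\WH{\ch}{}^p_r$ be the map obtained from $\ch$ by applying the functor $Z\mapsto\pi_r\WH Z(X)$ and \eqref{ident}.
\end{defn}

\section{Comparison with Takeda's map}

\subsection{Operators attached to an iterated double}
In this subsection $A=F$. Let $T$ be the iterated double of $X\times\square^r$ along its faces. A morphism $\varphi:T\to G$ to a smooth projective variety has components $\varphi_I:X\times\square^r\to G$, indexed by $I\subset\{1,\dots,r\}$. For every presheaf $P$ it defines an operator of degree $r$,
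$$
\varphi^*=\sum_I(-1)^{|I|}(\varphi_I\times1)^*:P^\square(G)\to P^\square(X).
$$
The faces in the first $r$ coordinates cancel in pairs, so $\partial\varphi^*=(-1)^r\varphi^*\partial$. The same formula applies to the subcomplex $N^p_\varphi(G)\subset N^p(G)$ of elements in good position, and to $N^p_\varphi(G\times\A^p)\supset L^p(G)$.

\begin{lem}\label{rigid}
The map $\varphi^*:H_{\scD}^{2p-1}(G,\R(p))\to H_{\scD}^{2p-r-1}(X,\R(p))$ is zero.
\end{lem}

{\it Proof}:
Let $\lambda\in H^1_{\scD}(F,\R(1))$ be the class of the constant function $1$. Multiplication by $\lambda$ maps $H_{\scD}^{2p-2}(G,\R(p-1))$ onto $H_{\scD}^{2p-1}(G,\R(p))$, both being $H^{p-1,p-1}(G,\R(p-1))$. Moreover $\varphi^*(\lambda\theta)=\pm\lambda\,\varphi^*\theta$.

On a projective variety, a class in $H_{\scD}^j(X,\R(q))$ with $j<2q$ comes from $H^{j-1}(X(\C),\C)$, and the product of two such classes is zero. Since $r\geq1$, this applies to $\lambda$ and $\varphi^*\theta$.
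\qed

\begin{lem}\label{takeda}
Every element of $\WH K_r(X)_\Q$ has a representative $(\varphi^*\oG,\beta)$ in $s(C^\square(X)\to D^\square(X))$, with $\oG\in C_0(G)$, such that its image under Takeda's map has components $[(\varphi^*z^p,\beta^p)]$. Here $z^p\in N^p_\varphi(G)_\Q$ is a cycle of degree zero with class $\ch^p(\mathcal G)$, and $\rho(z^p)=\bc^p(\oG)$.

Likewise, every element of $K_r(X)_\Q$ is of the form $[\varphi^*\oG]$, and the map of \cite[Def.6.11]{Ta2} sends it to $[\varphi^*z^p]$.
\end{lem}

{\it Proof}:
By \cite[Prop.5.4]{Ta2}, the element comes from a class $(\oF,\widetilde\eta)$ in $\WH K_0(T;T_1,\dots,T_r)_\Q$. The finitely many bundles in $\mathcal F$ are pulled back along a single morphism $\varphi:T\to G$ \cite[\S6.4]{Ta2}. After changing the metrics and $\eta$, we may assume that $\oF$ is the pull-back of $\oG$.

The image of this class in the multi-relative group is $(i_\emptyset^*t(\oF),-\eta)$. In a strict model all the correcting cubes in $t$ and $i_\emptyset^*$ are degenerate. So $i_\emptyset^*t(\oF)=\sum(-1)^{|I|}\varphi_I^*\oG$, with no components on proper faces.

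The signed sum of components in \cite[Prop.3.8]{Ta2} maps the multi-relative complex, shifted by $r$, to $C^\square(X)$. The computation given there shows that this is a chain map. It is compatible with $\bc$, and it restricts to the inclusion on $C(X)$. This gives the representative, with $\beta=-\eta$.

The formula for the image is the definition in \cite[\S6.5, Prop.7.1]{Ta2}, with $z^p$ a representative of the Gillet--Soul\'e class of $\oG$. The Bott--Chern term in that definition vanishes, since $\oF$ has the pull-back metric. Forgetting the forms gives the second assertion.
\qed

\subsection{The main theorem with rational coefficients}

\begin{thm}\label{rational}
Let $X$ be an arithmetic variety over an arithmetic field or a number ring. The map
$$
\WH{\ch}_r:\WH K_r(X)_\Q\longrightarrow\bigoplus_p\WH{CH}^p(X,r)_\Q
$$
of Def.\ref{defch} is an isomorphism, independent of the choices made. It lies over the higher Chern character. It is compatible with pull-backs, and with the actions of $K_*(X)_\Q$ and $CH^*(X,*)_\Q$ given by \eqref{ident}.

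If $A$ is a field, then $\WH{\ch}_r$ is Takeda's map, and the map of \cite[Def.6.11]{Ta2} is the higher Chern character.
\end{thm}

{\it Proof}:
Bijectivity and the compatibilities hold because $\ch$ is an isomorphism of ring spectra. Two choices of homotopy in \eqref{ident} differ by a map $\theta$ from $K$ or $H(p)$ to $\Sigma^{-1}\bD(p)$. The two identifications then differ by a map which factors through $\theta_*$ on $K_r(X_F)_\Q$, or on a summand of this group. By Lem.\ref{takeda} and Lem.\ref{rigid} it vanishes, since $\theta_*\varphi^*\mathcal G=\pm\varphi^*\theta_*\mathcal G=0$.

Now let $A=F$ and fix $p$. We regard forms and cycles on $U$ as lying on $U\times\A^p$. Choose a projective resolution $\epsilon:Q\to C$ of presheaves of rational complexes, surjective and concentrated in non-negative degrees. Then $\ch^p$ and the chosen homotopies are represented by maps of presheaves
$$
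c:Q\to L^p_\Q,\qquad h:Q\to D^{p,\square}(-\times\A^p),\qquad\partial h+h\partial=\rho c-\bc^p\epsilon,
$$
where $c$ is a chain map and $h$ has degree one. Using $\square^m\times\square^j=\square^{m+j}$, extend them to $Q^\square$, inserting the sign $(-1)^m$ in $h$ on $Q(U\times\square^m)$. The same relations hold for the extensions, and $c\varphi^*=\varphi^*c$, $h\varphi^*=(-1)^r\varphi^*h$. The map $\WH{\ch}{}^p_r$ is induced by $(x,\beta)\mapsto(cx,\beta^p+hx)$.

Take $(\varphi^*\oG,\beta)$ and $z^p$ as in Lem.\ref{takeda}, and lift $\oG$ to $x\in Q_0(G)$. Our map and Takeda's give respectively
$$
(\varphi^*cx,\ \beta^p+(-1)^r\varphi^*hx)\qquad\text{and}\qquad(\varphi^*z^p,\ \beta^p).
$$
Both $cx$ and $z^p$ represent $\ch^p(\mathcal G)$. By the moving lemma, $cx-z^p=\partial w$ for some $w\in N^p_\varphi(G\times\A^p)_\Q$. In particular $[\varphi^*cx]=[\varphi^*z^p]$. This step does not involve $\beta$, so it proves the last assertion of the theorem.

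Subtracting $\partial((-1)^r\varphi^*w,0)$ from the difference of the two pairs leaves
$$
(0,\ (-1)^r\varphi^*(hx-\rho w)).
$$
Since $\rho z^p=\bc^p(\oG)$, we have $\partial(hx-\rho w)=0$. Thus $hx-\rho w$ defines a class in $H_{\scD}^{2p-1}(G,\R(p))$, and Lem.\ref{rigid} shows that the remaining pair is a boundary.
\qed

\section{Higher Chow groups with finite coefficients}

From now on $A$ is a number ring, a number field, $\R$ or $\C$. In this section $\ell$ is an odd prime. We write $H^a(X,R(q))=\pi_{2q-a}(H\otimes R)(q)(X)$.

Localization gives a niveau spectral sequence, in which a point $x$ of codimension $c$ contributes $H^{a-2c}(\kappa(x),R(q-c))$ to this group. For a field $\kappa$ of characteristic different from $\ell$, the group $H^b(\kappa,\Z/\ell^\nu(j))$ is Galois cohomology for $b\leq j$ and is zero for $b>j$ \cite{Vo}. In characteristic $\ell$, the group $H^b(\kappa,\Z/\ell(j))$ is zero for $b\neq j$ and embeds in $\Omega^j_\kappa$ for $b=j$ \cite{GL}.

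\subsection{High degrees}
We say that $X$ has an {\it $\ell$-multiple fibre} if some closed fibre of $f:X\to S$ is $\ell$ times a divisor on $X$. This never happens when $A$ is a field.

\begin{lem}\label{high}
Let $q\geq d+2$.
\begin{enumerate}
\item $H^a(X,\Z/\ell^\nu(q))\simeq H^a_{\mathrm{et}}(X[1/\ell],\mu_{\ell^\nu}^{\otimes q})$ for all $a$.
\item $H^a(X,\QZ(q))=0$ for $a\geq2d+2$, and for $a\geq2d+1$ if $A$ is $\R$ or $\C$. Hence $H^{a+1}(X,\Z/\ell^\nu(q))=0$ for the same $a$.
\item If $X$ has no $\ell$-multiple fibre, then the fibre $\Phi$ of $f_*:H(q)(X)\to H(q-d)(S)$ satisfies $\pi_{2q-a}(\Phi/\ell)=0$ for $a\geq2d+2$.
\end{enumerate}
\end{lem}

{\it Proof}:
(1) A point of codimension $c$ and characteristic $\ell$ has transcendence degree $d+1-c<q-c$, so it contributes nothing. Every other point of codimension $c$ has $\ell$-cohomological dimension at most $d+2-c\leq q-c$. Thus the cycle class map is an isomorphism between the motivic and \'etale niveau spectral sequences. The latter converges to \'etale cohomology by Gabber's purity theorem \cite{Fu}.

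(2) The case of $\R$ and $\C$ is clear from (1). Otherwise $S[1/\ell]$ has $\ell$-cohomological dimension at most $2$, and $R^if_*=0$ for $i>2d$. So the group vanishes for $a>2d+2$, and for $a=2d+2$ it is $H^2(S[1/\ell],R^{2d}f_*\QZ(q))$.

The trace $R^{2d}f_*\QZ(q)\to\QZ(q-d)$ is given on each stalk by the sum over the components of the geometric fibre, weighted by their multiplicities. It is therefore surjective. Its kernel is supported at finitely many points with finite residue field, so it has no cohomology above degree $1$. Finally, $H^2(S[1/\ell],\QZ(j))=0$ for $j\geq2$ by Soul\'e's theorem \cite{So1}.

(3) Under the hypothesis, the trace is surjective with coefficients in $\Z/\ell$ as well. The fibre of $Rf_*\mu_\ell^{\otimes q}\to\mu_\ell^{\otimes(q-d)}[-2d]$ then has cohomology sheaves in degrees at most $2d$, and the one in degree $2d$ has no cohomology above degree $1$. Its hypercohomology vanishes in degrees at least $2d+2$.
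\qed

\subsection{Low degrees}
Let ${}^\wedge$ denote $\ell$-adic completion.

\begin{lem}\label{low}
Let $p\geq0$ and $a=2p-r\leq1$. Let $\Psi=H(p)(X)^\wedge$ if $a\leq0$, and let $\Psi$ be the cofibre of $H(p)(S)^\wedge\to H(p)(X)^\wedge$ if $a=1$. Then $\pi_{r+1}\Psi=0$, and the map $CH^p(X,r)\to\pi_r\Psi$ is zero.
\end{lem}

{\it Proof}:
By the niveau spectral sequence, $H^b(X,\Z/\ell^\nu(p))$ vanishes for $b<0$, and its restriction to the function field is bijective for $b=0$ and injective for $b=1$. This settles the case $a<0$. Assume $a\geq0$, so that $p\geq1$.

The function field $F'$ of $S$ is algebraically closed in that of $X$. So pull-back from $S$ to $X$ is bijective on $H^0$ and injective on $H^1$. In both cases we get $\pi_i(\Psi/\ell^\nu)=0$ for $i>r$. Hence $\pi_{r+1}\Psi=0$, and $\pi_r\Psi$ is the Tate module of $M=\pi_r(\Psi/\ell^\infty)$.

If $A$ is $\R$ or $\C$, then $X$ and any given class in $CH^p(X,r)$ descend to a finitely generated subfield of $F'$. So it is enough to show that $M$ has finite exponent when $F'$ is finitely generated.

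For $a=0$, the group $M=H^0(F',\QZ(p))$ is finite. For $a=1$, it is an extension of $\ker(H^2(S)\to H^2(X))$ by $H^1(X)/H^1(S)$, with coefficients in $\QZ(p)$. Take a closed point of $X_F$, of degree $m$ over $F'$, and normalize its closure. Pull-back to this scheme, followed by push-forward to $S$, shows that $m$ kills the first group. It also shows that $m$ kills the kernel of
$$
H^1(X)/H^1(S)\longrightarrow H^1(X_F)/H^1(F').
$$
The target embeds in the Galois invariants of $H^1(X_F\otimes_{F'}\overline{F'},\QZ(p))$. These are finite because $2p\neq1$ \cite[Thm.1.5]{CTR}.
\qed

\section{Integral lifts}

\subsection{Sections of the slice filtration}
In \S5.1 and \S5.2, $\ell>d$ is an odd prime and everything is localized at $\ell$. Put $e=\ell-1$, so that $e\geq\max(d,2)$.

We have $\pi_i\WH H(q)(X)=0$ for $q<0$ and $i\geq1$. Therefore $\WH K_r(X)=\pi_r\WH{\bk}(X)$. Moreover $\pi_r\WH{\bk}(q)(X)=0$ for large $q$. For $p\geq0$ consider the projection
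\begin{equation}
\pi_r\WH{\bk}(p)(X)\longrightarrow\WH{CH}^p(X,r). \label{proj}
\end{equation}
Call a homomorphic section $\sigma_p$ of \eqref{proj} {\it pure} if $\WH{\ch}{}^q_r\sigma_p=0$ for all $q>p$. Call $(p,r)$ {\it critical} if $2p-r=2$, $\ell=d+1$ and $F$ is a number field.

\begin{prop}\label{sections}
The map \eqref{proj} is surjective for all $p\geq0$ and $r\geq1$. If $(p,r)$ is not critical, it has a pure section, and these sections commute with pull-backs.
\end{prop}

{\it Proof}:
We use a motivic form of Adams' image-of-$J$ spectrum. Fix a positive integer $g$ which generates $\Z_\ell^\times$ topologically. Since $[\bk,H]=\Z_{(\ell)}$, the endomorphism $\psi^g-1$ of $\bk$ lifts to a map $\bk\to\bk(1)$. Let $E$ be its fibre, and let $I=\fib(E\to H)$.

The integer $g^q-1$ is a unit for $0<q<e$. So $I$ is the fibre of $\psi^g-1$ on $\bk(e)$, and it is filtered with quotients
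$$
\Sigma^{-1}H(q)/(g^q-1),\qquad q\geq e.
$$
Thus $I_\Q=0$, and each homotopy group of $I(p)(X)$ has finite exponent. In particular $I(p)(X)$ is $\ell$-complete. Rationally, $E\to\bk$ is the inclusion of the summand $H_\Q$. Hence a section of \eqref{proj} with values in the image of $\pi_r\WH E(p)(X)$ is pure. Since $I_\Q=0$, the map $I\to\bk(e)$ factors as
\begin{equation}
I\longrightarrow\Sigma^{-1}\bk(e)/\ell^\infty\longrightarrow\bk(e). \label{factor}
\end{equation}
Put $a=2p-r$.

{\it Surjectivity for $a\geq2$.}
Here $p\geq2$, so Lem.\ref{high} applies in all weights $p+q$ with $q\geq e$. The maps $I\to\bk(e)$ and $E\to\bk$ induce on cofibres a map
\begin{equation}
\varsigma:H\longrightarrow\bk/\bk(e). \label{partial}
\end{equation}
Rationally it is the inclusion of the summand $H_\Q$, so it is a section of the projection to $H$. By \eqref{factor}, the obstruction to lifting $\varsigma_*(x)$ to $\pi_r\WH{\bk}(p)(X)$ comes from $\pi_r(\bk(p+e)/\ell^\infty)(X)$. This group is built from the groups $H^{a+2q}(X,\QZ(p+q))$ with $q\geq e$. They vanish, because $a+2q\geq2d+2$.

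{\it Sections for $a\geq2$.}
If $(p,r)$ is not critical, then either $a+2e-1\geq2d+2$, or $A$ is $\R$ or $\C$ and $a+2e-1\geq2d+1$. Lem.\ref{high}(2) gives
$$
\pi_{r-1}I(p)(X)=0,\qquad\pi_{r+1}(\bk(p+e)/\ell^\infty)(X)=0 .
$$
By the first equality, every $x\in\WH{CH}^p(X,r)$ lifts to $\pi_r\WH E(p)(X)$. By the second equality and \eqref{factor}, the image of the lift in $\pi_r\WH{\bk}(p)(X)$ depends only on $x$. This image is $\sigma_p(x)$.

{\it Sections for $a\leq1$.}
For $Z=I,E,H$, put $Z^c=Z(p)(S)^\wedge$ if $a=1$ and $Z^c=0$ if $a\leq0$. Form the homotopy pull-back
$$
W_Z=\WH Z(p)(X)\times_{Z(p)(X)^\wedge}Z^c .
$$
The fibre sequence $W_H\to\WH H(p)(X)\to\Psi$ and Lem.\ref{low} give $\pi_rW_H=\WH{CH}^p(X,r)$. Since $I(p)(X)$ is complete, $W_I=I^c$. For $a=1$, the groups $\pi_rI^c$ and $\pi_{r-1}I^c$ are built from cohomology groups of $S$ with finite coefficients in degrees at least $2e\geq4$, and these vanish by Lem.\ref{high}. In all cases, therefore, $\pi_rW_E=\pi_rW_H$.

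It follows that $x$ has exactly one lift to $\pi_r\WH E(p)(X)$ whose completion comes from $\pi_rE^c$. Let $\sigma_p(x)$ be its image.

Both descriptions of $\sigma_p$ are additive and stable under pull-back. For the second one we use that $S$ is functorial in $X$.
\qed

\vskip 1pc
By surjectivity in degrees $r$ and $r+1$, the groups $\Fil^p=\pi_r\WH{\bk}(p)(X)$ form a finite filtration of $\WH K_r(X)$ by subgroups, with quotients $\WH{CH}^p(X,r)$. Hence we have:

\begin{lem}\label{sum}
If pure sections $\sigma_p$ exist for all $p\geq0$, then $\sum\sigma_p$ is an isomorphism onto $\WH K_r(X)$, and its inverse is a $\Z_{(\ell)}$-lift.
\end{lem}

\subsection{The critical case}

\begin{prop}\label{critical}
If $(p,r)$ is critical and $X$ has no $\ell$-multiple fibre, then \eqref{proj} has a pure section.
\end{prop}

{\it Proof}:
Here $e=d$ and $p\geq2$. Put $B=\WH{CH}^p(S,r)$. By Borel's theorem \cite{Bu}, $CH^p(S,2p-2)$ is torsion. So $B$ is an extension of a torsion group by the image of $H^1_{\scD}(S_F,\R(p))$, which is divisible.

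We claim that the map
$$
u:\Fil^{p+d}\longrightarrow\WH{CH}^{p+d}(X,r)\overset{f_*}{\longrightarrow}B
$$
is surjective with divisible kernel. Let $\WH\Phi$ be the fibre of $f_*:\WH H(p+d)(X)\to\WH H(p)(S)$. Lem.\ref{high}(3) gives $\pi_r(\WH\Phi/\ell)=0$. Hence $\pi_r\WH\Phi$ is divisible and $\pi_{r-1}\WH\Phi$ is torsion-free. So $f_*$ has divisible kernel and torsion-free cokernel. The cokernel is also torsion, because $f_*$ is surjective on real Deligne cohomology. Finally, $\Fil^{p+d+1}$ is divisible, since its graded pieces lie in degrees at least $2d+4$, where cohomology modulo $\ell$ vanishes. This proves the claim.

Thus $\Fil^{p+d}\simeq\ker u\oplus B$. We draw two consequences.

First, $\Fil^{p+d}$ is a direct summand of $\WH K_r(X)$. Indeed, its projection to $\ker u$ extends to $\WH K_r(X)$, because divisible groups are injective. The map $u$ extends as the composite of $f_*:\WH K_r(X)\to\WH K_r(S)$ with the projection to $B$ which Prop.\ref{sections} and Lem.\ref{sum} provide for $S$.

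Second, $\Fil^{p+d}$ is the sum of a divisible group and a torsion group. So the map $\Fil^{p+d}\to\Fil^{p+d}_\Q$ has a homomorphic section.

By the proof of Prop.\ref{sections}, the map \eqref{partial} gives a homomorphism $\WH{CH}^p(X,r)\to\Fil^p/\Fil^{p+d}$. By the first consequence, it lifts to a section $\sigma$ of \eqref{proj}. The components of $\sigma$ in weights greater than $p$ form a homomorphism $\WH{CH}^p(X,r)\to\Fil^{p+d}_\Q$. By the second consequence, this homomorphism lifts to $\Fil^{p+d}$. Subtracting the lift from $\sigma$ gives a pure section.
\qed

\subsection{The main theorem}

\begin{thm}\label{integral}
Let $A$ be a number ring, a number field, $\R$ or $\C$, and let $r\geq1$.
\begin{enumerate}
\item Let $X$ be an arithmetic variety with $\dim X_F=d$. Then $\WH{\ch}_r$ has a $\Z[1/(2\cdot d!)]$-lift, except possibly when $r$ is even, $d+1$ is an odd prime and $X$ has a $(d+1)$-multiple fibre. In particular, it always has a $\Z[1/(2\cdot n!)]$-lift, where $n=\dim X$.
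\item On the arithmetic varieties with $\dim X_F\leq d$, there are $\Z[1/(2\cdot(d+1)!)]$-lifts compatible with all pull-backs. If $r$ is odd, or if $A$ is $\R$ or $\C$, the same holds over $\Z[1/(2\cdot d!)]$.
\end{enumerate}
\end{thm}

{\it Proof}:
Let $\Lambda$ be the ring in question. For each prime $\ell$ not invertible in $\Lambda$, we get a $\Z_{(\ell)}$-lift from Prop.\ref{sections}, Prop.\ref{critical} and Lem.\ref{sum}. In the situation of (2) no critical pair occurs in degree $r$, so these lifts commute with pull-backs. It remains to glue them.

For dimension reasons, $\pi_i\WH H(q)(X)=0$ if $i\leq r+1$ and $q>m:=d+r+4$. Put $N=2\prod_{j=1}^m(2^j-1)$. After inverting $N$, the operation $\psi^2$ acts on the slices in weights $0,\dots,m$ by scalars whose differences are units. So the differentials of the slice spectral sequence into and out of degree $r$ vanish, and the eigenspaces of $\psi^2$ split the filtration. This gives a $\Z[1/N]$-lift which commutes with pull-backs.

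Let $\ell$ run through the prime divisors of $N$ not invertible in $\Lambda$. There is an exact sequence of flat modules
$$
0\to\Lambda\to\Lambda[1/N]\oplus\bigoplus_\ell\Z_{(\ell)}\to\bigoplus_\ell\Q\to0 .
$$
So every $\Lambda$-module $M$ is the fibre product of $M[1/N]$ and these finitely many $M_{(\ell)}$ over $M_\Q$. Our lifts all have the same rationalization, and therefore glue to a $\Lambda$-lift.
\qed

\section{Optimality}

\subsection{A Godeaux--Serre variety}
Let $\ell$ be an odd prime. Let $F$ be a number field which contains $\mu_\ell$ and $\ell$-th roots of $1,\dots,\ell$. For an integer $t$, define $\widetilde Y\subset\P^{\ell+1}_F$ by
$$
\sum_{i=0}^{\ell}x_i^\ell=t\,x_0^{\ell-1}y,\qquad\sum_{i=0}^{\ell-1}(i+1)x_i^\ell=y^\ell .
$$
Let $\mu_\ell$ act with weight $i$ on $x_i$ for $i<\ell$, weight $1$ on $x_\ell$, and weight $0$ on $y$.

For $t=0$ the equations are diagonal, with pairwise independent columns of coefficients. So $\widetilde Y$ is smooth and each of its points has at least three non-zero coordinates. No weight occurs three times, so the action is free. Both properties persist for all but finitely many $t$. Among these choose $t\equiv1+p_0\pmod{p_0^2}$, where $p_0\neq\ell$ is a prime unramified in $F$. Then
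$$
w=t^\ell-1
$$
has valuation one at the primes above $p_0$.

Put $Y=\widetilde Y/\mu_\ell$, a smooth projective variety of dimension $\ell-1$. Let $z\in H^1_{\mathrm{et}}(Y,\mu_\ell)$ be the class of the covering $\pi:\widetilde Y\to Y$. Let $h$ be the class of the divisor $y=0$ on $Y$. For $1\leq i\leq\ell-1$, the divisor $x_i=0$ has class $h+ic$, where $c=c_1(L_0)$ and $L_0$ is the line bundle attached to a faithful character of $\mu_\ell$.

\begin{lem}\label{cycle}
There are points $P_j\in Y(F)$ and integers $n_j$ such that $c^{\ell-1}=\sum n_jP_j$ in $CH_0(Y)/\ell$, and such that $\sum n_jP_j^*z$ is the class of $w^{-1}$ in $F^\times/F^{\times\ell}$.
\end{lem}

{\it Proof}:
The cycle $Z_0=\{x_1=\dots=x_{\ell-1}=0\}$ has class $\prod_{i=1}^{\ell-1}(h+ic)=h^{\ell-1}-c^{\ell-1}$ modulo $\ell$. It consists of the rational points $y/x_0=\zeta$ with $\zeta\in\mu_\ell$. Over such a point the covering is $(x_\ell/x_0)^\ell=t\zeta-1$, and $\prod_\zeta(t\zeta-1)=w$.

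For $1\leq i\leq\ell-1$, let $Z_i$ be obtained from $Z_0$ by replacing the equation $x_i=0$ with $y=0$. Its class is $h\prod_{j\neq i}(h+jc)$. By Lagrange interpolation, $h^{\ell-1}$ is a linear combination of these classes modulo $\ell$. The preimage of $Z_i$ is given by $x_i=1$, $x_0^\ell=-(i+1)$, $x_\ell^\ell=i$. It consists of rational points, so $z$ vanishes at each point of $Z_i$. Writing $c^{\ell-1}=h^{\ell-1}-Z_0$ proves the lemma.
\qed

\subsection{The examples}

\begin{thm}\label{sharp}
\begin{enumerate}
\item For $X=\Spec\Z$ and $X=\Spec\Q$, the map $\WH{\ch}_3$ has no $\Z_{(2)}$-lift.
\item Let $\ell$ be a prime and $X=\P^\ell$, over $\Q(i)$ or $\Z[i,1/5]$. Then $\WH{\ch}_1$ has no $\Z_{(\ell)}$-lift.
\item For each odd prime $\ell$ there is an arithmetic variety $X$ of Krull dimension $\ell$ over a number ring such that $\WH K_r(X)_{(\ell)}$ and $\bigoplus_p\WH{CH}^p(X,r)_{(\ell)}$ are not isomorphic for any even $r\geq2\ell+2$.
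\item For each odd prime $\ell$ there is a number field with the following property. For every even $r\geq2$, the functors $\WH K_r(-)_{(\ell)}$ and $\bigoplus_p\WH{CH}^p(-,r)_{(\ell)}$ on smooth projective varieties of dimension at most $\ell-1$ are not isomorphic.
\end{enumerate}
\end{thm}

{\it Proof}:
(1) The groups $H_{\scD}^{2p-4}(\Q,\R(p))$ vanish. Hence $\WH K_3(X)=K_3(\Q)=\Z/48$ and $\WH{CH}^2(X,3)=K_3^{\mathrm{ind}}(\Q)=\Z/24$; see \cite[Ch.VI]{We} for these values. But $\Z/8$ is not a direct summand of $\Z/16$.

\vskip .5pc
(2) The unit $u=(2+i)/(2-i)$ has absolute value one. So $u\cdot[\mathcal O(1)]\in K_1(X)$ has zero regulator and lifts to $\WH K_1(X)$. The top component of its Chern character is $u\cdot c_1(\mathcal O(1))^\ell/\ell!$. Push-forward to $F^\times$, followed by the valuation at $2+i$, sends this component to $\pm1/\ell!$. So it does not come from $CH^{\ell+1}(X,1)_{(\ell)}$.

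\vskip .5pc
(3) Use the notation of \S6.1. Choose a multiple $N$ of $\ell w$ such that $A=\mathcal O_F[1/N]$ is principal and $\widetilde Y$ extends to a smooth projective $A$-scheme with free action. By Chebotarev's theorem, there is a closed point $s$ of $\Spec A$ at which $w$ is not an $\ell$-th power.

By weak approximation, choose $v\in F^\times$ with valuation one at $s$ which is an $\ell$-th power at every place dividing $N$. Let $A'$ be the integral closure of $A$ in $F(v^{1/\ell})$, and put
$$
X=(\widetilde Y\otimes_AA')/\mu_\ell ,
$$
for the diagonal action. The action is free and $\widetilde Y\otimes_AA'$ is regular. So $X$ is an arithmetic variety of Krull dimension $\ell$. Its fibre at $s$ is $\ell Y_s$, where $Y_s=\widetilde Y_s/\mu_\ell$.

Let $L=\mathcal O(Y_s)$. Then $L^\ell$ is trivial. The restriction $L|_{Y_s}$ is attached to the faithful character by which $\mu_\ell$ acts on the tangent line of $\Spec A'$ above $s$. Hence, modulo $\ell$, the class $c_1(L)^\ell$ is the zero-cycle $c^{\ell-1}$ of $Y_s$.

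We claim that $c_1(L)^\ell\neq0$ in $H^{2\ell}_{\mathrm{et}}(X,\mu_\ell^{\otimes\ell})$. Identify $\mu_\ell$ with $\Z/\ell$, and let $\chi\in H^1_{\mathrm{et}}(X,\Z/\ell)$ be the class of the covering $\widetilde Y\otimes_AA'\to X$. On $X_F$ this covering is induced by $F(v^{1/\ell})/F$. So $\chi$ vanishes over each completion of $F$ at a place dividing $N\infty$, and it lifts to $H^1_c(\Spec A,Rf_*\Z/\ell)$. The cup product with such a lift, followed by the trace, gives a homomorphism
$$
H^{2\ell}_{\mathrm{et}}(X,\mu_\ell^{\otimes\ell})\longrightarrow H^3_c(\Spec A,\mu_\ell)=\Z/\ell .
$$
Up to a fixed sign, it sends the class of a closed point to the value of $\chi$ on its Frobenius element. On $Y_s$ the class $\chi$ is $z$. Specializing Lem.\ref{cycle}, we find that the image of $c_1(L)^\ell$ is, up to sign, the $\ell$-th power residue symbol of $w$ at $s$. This is not zero, which proves the claim.

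Let $r=2j$ with $j\geq\ell+1=d+2$. The groups $H^{2p-r}(X,\Z/\ell(p))$ vanish for $p<j$ and for large $p$, and all of them are finite by Lem.\ref{high}(1). By Lem.\ref{high}(2), a generator $\tau$ of $H^0(\Spec A,\Z/\ell(j))$ lifts to an element $b\in\pi_r(\bk(j)/\ell)(\Spec A)$. Using the first Chern class in $\bk$-theory, form
$$
b\cdot c_1(L)^\ell\in\pi_r(\bk(j+\ell)/\ell)(X).
$$
Its image $\tau\,c_1(L)^\ell$ in $H^{2\ell}(X,\Z/\ell(j+\ell))$ is not zero, by the claim. Its image in $K_r(X;\Z/\ell)$ is $\pm b(1-L^{-1})^\ell=\pm b(1-L^{-\ell})=0$. Therefore
$$
\#K_r(X;\Z/\ell)<\prod_p\#H^{2p-r}(X,\Z/\ell(p)).
$$
The left side is the order of $\WH K_r(X)/\ell$ times the order of the $\ell$-torsion of $\WH K_{r-1}(X)$. The right side is the same expression for $\bigoplus_p\WH{CH}^p(X,*)$. In the odd degree $r-1$ the two groups are isomorphic at $\ell$, by Thm.\ref{integral}. So they are not isomorphic at $\ell$ in degree $r$.

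\vskip .5pc
(4) Take $F$ and $Y$ as in \S6.1, and write $r=2p-2$. Suppose that $\phi$ is a natural isomorphism from the second functor to the first. Fix a generator $\zeta$ of $\mu_\ell$, and let $x\in\WH{CH}^p(Y,r)$ be the Bockstein of
$$
z\otimes\zeta^{\otimes(p-1)}\in H^1(Y,\Z/\ell(p))=\pi_{r+1}(\WH H(p)/\ell)(Y).
$$
Then $\xi=\phi(x)$ satisfies $\ell\xi=0$ and $\pi^*\xi=0$. In $K_0(Y)/\ell$ we have
$$
\pi_*\mathcal O=\sum_{i=0}^{\ell-1}L_0^{-i}=(1-L_0^{-1})^{\ell-1}=\sum n_j[\mathcal O_{P_j}] .
$$
Pushing $0=\pi_*\pi^*\xi=(\pi_*\mathcal O)\xi$ forward to $\Spec F$ gives $\sum n_jP_j^*\xi=0$. Since $\phi$ is natural and injective, $\sum n_jP_j^*x=0$. By Lem.\ref{cycle}, this means that $w\otimes\zeta^{\otimes(p-1)}$ is the reduction modulo $\ell$ of an element of $\WH{CH}^p(F,2p-1)$.

That group is torsion, because the regulator of a number field in degree $2p-1\geq3$ is injective modulo torsion \cite{Bu}. So $w\otimes\zeta^{\otimes(p-1)}$ is the boundary of an element of $H^0(F,\QZ(p))$, and is unramified away from $\ell$. This is impossible, since $w$ has valuation one above $p_0$.
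\qed

\end{document}
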